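# A short proof of the Rough Mount Fuji percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Armas Bellon and Roberts proved that Rough Mount Fuji accessibility percolation occurs on a Bienaymé–Galton–Watson tree exactly when the mean offspring number exceeds the least root $m_c(\theta)$ of an explicit polynomial. We give a short elementary proof that also removes their $L\log L$ hypothesis. One induction shows that, on every locally finite tree, the accessibility probability is within constant factors of the connection probability for Bernoulli percolation with parameter $1/m_c(\theta)$. This settles the subcritical, critical and supercritical cases together. We also give a short, self-contained proof of their theorem that the phase transition on the integer lattice is non-trivial.

## 1. Introduction

Let $T$ be a locally finite tree with root $\rho$, and let $|v|$ be the distance from $\rho$ to $v$. Fix $\theta\in(0,1]$. The *Rough Mount Fuji labels* are
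$$X_v=U_v+\theta|v|,$$
where, given $T$, the $U_v$ are independent and uniform on $(0,1)$. A path is *accessible* if its labels strictly increase. *Accessibility percolation* occurs if an infinite accessible path starts at $\rho$. Define
$$Q_\theta(x)=\sum_{j=0}^{\lfloor 1/\theta\rfloor+1}\frac{(-x)^j}{j!}\bigl(1-(j-1)\theta\bigr)^j,$$
and let $m_c(\theta)$ be its least real root. Lemma 3 shows that this root exists.

**Theorem 1.** *Let $T$ be a Bienaymé–Galton–Watson (BGW) tree whose offspring variable $L$ has mean $m\in[0,\infty]$. Exclude the trivial case in which both $\theta=1$ and $L=1$ almost surely. Then accessibility percolation has positive probability if and only if $m>m_c(\theta)$.*

Under the additional hypothesis $\mathbb E[L\log_+L]<\infty$, this is the main theorem of De Armas Bellon and Roberts [4, Theorem 1.2]. The trivial case must be excluded from their statement too: there $m=m_c(1)=1$, but $T$ is a single ray whose labels always increase.

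### Previous work

Nowak and Krug [9] introduced accessibility percolation and found the threshold on regular trees for Gumbel noise. For uniform noise, the only proof of the exact threshold that I know is the one in [4, Section 4]. It treats the accessible vertices as a branching process with a continuum of types, and has four stages.

1. It computes the eigenfunctions of the mean offspring operator.
2. It uses the Arzelà–Ascoli and Krein–Rutman theorems to obtain a positive leading eigenfunction, and relates its eigenvalue to $m_c(\theta)$.
3. It proves survival using an additive martingale and a mean-convergence theorem of Biggins and Kyprianou [3]. This is where the $L\log L$ hypothesis enters.
4. It proves subcritical extinction by a first moment bound. Critical extinction uses martingale convergence and a further argument excluding survival with a bounded population.

For a general infinite tree, [4] shows that the critical value of $\theta$ lies between $1/(e\operatorname{br}T)$ and $1/\operatorname{br}T$, where $\operatorname{br}T$ is the branching number.

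### What is new

We deduce Theorem 1 from the following comparison. In *Bernoulli$(p)$ percolation*, each edge is open independently with probability $p$.

**Theorem 2.** *Let $p=1/m_c(\theta)$. There is a constant $c=c(\theta)>0$ with the following property. For a deterministic locally finite rooted tree and $n\in\{0,1,\dots,\infty\}$, let $A_n$ be the probability that an accessible path with $n$ edges starts at the root. Let $B_n$ be the probability that an open path with $n$ edges starts at the root in Bernoulli$(p)$ percolation. Then*
$$p\,B_n\le A_n\le \frac pc\,B_n .$$

We keep the explicit eigenfunction formula of [4, Proposition 4.2] and verify it by one integration. A first-zero argument from calculus replaces stage 2. A single induction replaces stages 3 and 4. There is no spectral theory, martingale, multitype limit theorem or moment condition, and the critical case needs no separate treatment.

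Beyond elementary calculus and probability, the proof of Theorem 1 uses only the classical single-type extinction criterion [1, Chapter I]:

> A BGW process whose offspring number is not almost surely $1$ survives with positive probability if and only if its mean, possibly infinite, exceeds $1$.

The whole proof is in Section 2. Section 3 records some consequences, including the exact threshold on general trees. Section 4 is independent of the rest and reproves the lattice theorem of [4].

The comparison draws on familiar ideas. Fixed-point inequalities are a standard way to decide survival, and they are applied to accessibility percolation without drift in [2]. Inequality (3) below is the elementary fact behind the comparison of site and bond percolation [6]. Comparisons between dependent and independent percolation on trees, by second moment methods, go back to Lyons [7].

## 2. Proofs of Theorems 1 and 2

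Write $y_+=\max(y,0)$. The step from a vertex with $U$-value $u$ to a child with $U$-value $s$ is accessible exactly when $s>u-\theta$. Accordingly, set
$$Kg(u)=\int_{(u-\theta)_+}^1 g(s)\,ds,\qquad 0\le u\le1 .$$

**Lemma 3.** *The root $m_c(\theta)$ exists, and $p=1/m_c(\theta)$ lies in $(0,1]$, with $p<1$ if $\theta<1$. There are $c>0$ and a continuous function $f:[0,1]\to[c,1]$ such that*
$$Kf=pf\qquad\text{and}\qquad\int_0^1f=p .$$

*Proof.* For $x\ge0$ and $u\in I=[0,1+\theta]$, define
$$f_x(u)=1+\sum_{j=1}^{\lfloor1/\theta\rfloor+1}\frac{(-x)^j}{j!}\,(u-j\theta)_+^{\,j}. \tag{1}$$
This is jointly continuous in $(x,u)$, and $f_x(1+\theta)=Q_\theta(x)$. Terms with larger $j$ would vanish on $I$, so termwise integration gives
$$f_x(u)=1-x\int_0^{(u-\theta)_+}f_x(s)\,ds. \tag{2}$$

We have $f_0\equiv1$ and $f_{1/\theta}(2\theta)=0$. By compactness there is a least $\mu>0$ for which $f_\mu$ has a zero in $I$. For $0\le x<\mu$, the function $f_x$ has no zero and $f_x(0)=1$, so $f_x>0$ on $I$. Hence $Q_\theta>0$ on $[0,\mu)$ and, by continuity, $f:=f_\mu\ge0$ on $I$.

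Let $z$ be the first zero of $f$. Since $f=1$ on $[0,\theta]$, we have $z>\theta$. If $z<1+\theta$, then (2) gives $f'(z)=-\mu f(z-\theta)<0$, so $f$ is negative just to the right of $z$. This is impossible, so $z=1+\theta$. Therefore
$$Q_\theta(\mu)=0\qquad\text{and}\qquad c:=f(1)>0.$$
For $x<0$ all terms of $Q_\theta(x)$ are nonnegative, so $Q_\theta(x)\ge1$. Thus $\mu=m_c(\theta)$.

At $u=1+\theta$, equation (2) says that $1=\mu\int_0^1f$. Substituting this for the $1$ in (2) gives $f=\mu Kf$ on $[0,1]$. Finally, (2) shows that $f$ is nonincreasing and that $f(u)<1$ for $u>\theta$. So $c\le f\le1$ on $[0,1]$, and $p=\int_0^1f\le1$, strictly if $\theta<1$. ∎

**Proof of Theorem 2.** For $y\in[0,1]^k$, let
$$\Phi(y)=1-\prod_{i=1}^k(1-y_i)=\sum_{i=1}^k y_i\prod_{j<i}(1-y_j),$$
with $\Phi=0$ if $k=0$. This is the probability that at least one of $k$ independent events with probabilities $y_i$ occurs. The first expression shows that $\Phi$ is nondecreasing in each coordinate. Since $1-ty_j\ge1-y_j$, the second shows that
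$$\Phi(ty)\ge t\,\Phi(y)\qquad\text{for }0\le t\le1. \tag{3}$$

For a tree $T$ and finite $n$, let $a_n^T(u)$ be the probability that an accessible path with $n$ edges starts at the root when $U_\rho$ is fixed at $u$. Write $B_n^T$ for the Bernoulli probability. We prove by induction on $n$ that, for every $T$ and every $u\in[0,1]$,
$$f(u)\,B_n^T\;\le\; a_n^T(u)\;\le\;\frac{f(u)}c\,B_n^T. \tag{4}$$
For $n=0$ both probabilities equal $1$, and (4) says that $c\le f(u)\le1$.

Assume (4) for $n$. Fix $T$ and $u$, and let $T_1,\dots,T_k$ be the subtrees rooted at the children of $\rho$. Put
$$\alpha_i=Ka_n^{T_i}(u),\qquad \beta_i=p\,B_n^{T_i}.$$
These are the probabilities, in the two models, of a path with $n+1$ edges from $\rho$ through its $i$th child. With $U_\rho$ fixed, different children give independent events, so
$$a_{n+1}^T(u)=\Phi(\alpha),\qquad B_{n+1}^T=\Phi(\beta).$$
Apply $K$ to (4) for $T_i$ and use $Kf=pf$. This gives
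$$\alpha_i\ge f(u)\,\beta_i\qquad\text{and}\qquad \beta_i\ge\frac c{f(u)}\,\alpha_i .$$
Both $f(u)$ and $c/f(u)$ lie in $[0,1]$. By monotonicity and (3),
$$\Phi(\alpha)\ge f(u)\,\Phi(\beta)\qquad\text{and}\qquad\Phi(\beta)\ge\frac c{f(u)}\,\Phi(\alpha).$$
This is (4) for $n+1$.

Integrating (4) over $u$ and using $\int_0^1f=p$ proves the theorem for finite $n$. A locally finite rooted tree with arbitrarily long paths from the root has an infinite path. Hence $A_n\downarrow A_\infty$ and $B_n\downarrow B_\infty$, which gives the case $n=\infty$. ∎

**Proof of Theorem 1.** Average Theorem 2, with $n=\infty$, over the BGW tree. It shows that accessibility percolation has positive probability if and only if the open cluster of the root in Bernoulli$(p)$ percolation is infinite with positive probability.

That cluster is a BGW tree with Binomial$(L,p)$ offspring, of mean $mp=m/m_c(\theta)$. Its offspring number is almost surely $1$ only if $p=1$ and $L=1$ almost surely. By Lemma 3, this is the excluded case. The extinction criterion now says that the cluster is infinite with positive probability exactly when $m>m_c(\theta)$. ∎

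## 3. Consequences

**The threshold on an arbitrary tree.** Lyons [8] proved that the critical probability for Bernoulli percolation on an infinite locally finite tree $T$ is $1/\operatorname{br}T$. By Theorem 2, accessibility percolation on $T$ therefore has positive probability if $\operatorname{br}T>m_c(\theta)$, and probability zero if $\operatorname{br}T<m_c(\theta)$. At equality, it has positive probability exactly when critical Bernoulli percolation on $T$ does. This closes the factor-$e$ gap for general trees in [4].

**A single path.** If $T$ is a ray, then $B_n=p^n$, so
$$p^{n+1}\le\mathbb P(U_0<U_1+\theta<\dots<U_n+n\theta)\le p^{n+1}/c .$$
These are the bounds obtained in the proof of [4, Corollary 1.10].

**The meaning of "minimal root".** The root $m_c(\theta)$ also has least modulus among the complex roots of $Q_\theta$. Indeed, (2) holds for complex $x$, so $Q_\theta(x)=0$ implies $f_x=xKf_x$. Let $M=\max_{[0,1]}|f_x|/f$, which is at least $1$. Then $|f_x|\le|x|M\,Kf=|x|Mpf$, and so $|x|p\ge1$.

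## 4. The lattice

Let $D\ge2$, $q\in[1,\infty]$ and $\theta\in[0,1]$, and label $\mathbb Z^D$ by $X_v=U_v+\theta\|v\|_q$. Write $e_1,e_2$ for the first two unit vectors.

**Theorem 4.**

1. *If $\theta<1/((2D-1)e)$, then almost surely no infinite accessible path starts at $0$.*
2. *There is $\theta_0=\theta_0(q)<1$ such that, for every $\theta\in[\theta_0,1]$, with probability at least $1/2$ there is an infinite accessible path from $0$ using only the steps $e_1$ and $e_2$.*

This gives [4, Theorem 1.11]: the phase transition is non-trivial, whether one allows all simple paths or only non-backtracking ones. As in the proof in [4], non-backtracking here means that each step increases the graph distance from $0$. For $q<\infty$ this is the same as increasing the $\ell^q$ norm. Requiring a strict increase of the $\ell^\infty$ norm would leave only the coordinate half-axes.

In part 1, a volume bound replaces the inductive calculation of [4, Section 2]. In part 2 we keep the idea from [4] of using long thin blocks near an axis. Plain two-row rectangles replace the bricklayer lattice, and all $q$ are treated together. We finish with a path count in the style of Lipschitz percolation [5], so no theorem on oriented percolation is needed.

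*Proof of part 1.* Fix a simple path $v_0,\dots,v_n$. Each step increases the norm by at most $1$. So if the path is accessible, the variables $Y_j=U_{v_j}+j\theta$ satisfy
$$0<Y_0<\dots<Y_n<1+n\theta .$$
Their joint density is at most $1$. The probability of this event is therefore at most the volume of this simplex, namely $(1+n\theta)^{n+1}/(n+1)!$. The $n$th root of this volume tends to $e\theta$. There are at most $2D(2D-1)^{n-1}$ simple paths with $n$ edges from $0$, so a union bound finishes the proof. ∎

*Proof of part 2.* We work in the quadrant $\mathbb Z_+^2$. Let $k$ be a large integer. Put $\varepsilon=k^{-q}$ if $1<q<\infty$, and $\varepsilon=k^{-2}$ if $q\in\{1,\infty\}$. In either case $k\varepsilon\to0$, so we can fix $k$ such that
$$\delta:=4k\varepsilon+2^{-k}\le81^{-2}.$$
Let $\theta\ge\theta_0:=1-\varepsilon$.

**Steps.** For $v$ in the cone $C=\{(a,b)\in\mathbb Z_+^2:kb\le a\}$,
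$$\|v+e_1\|_q-\|v\|_q\ge1-\varepsilon .$$
Indeed, the difference equals $1$ if $b=0$ or $q\in\{1,\infty\}$. Otherwise, the derivative of the norm with respect to $a$ is
$$\bigl(1+(b/a)^q\bigr)^{-(1-1/q)}\ge(1+\varepsilon)^{-1}\ge1-\varepsilon.$$
Since $\theta(1-\varepsilon)>1-2\varepsilon$, a right step from $v\in C$ is accessible whenever $U_v\le1-2\varepsilon$. An up step from $v$ does not decrease the norm, so it is accessible whenever $U_v<U_{v+e_2}$.

**Blocks.** To each site $(t,j)\in\mathbb Z_+^2$ associate the rectangle
$$\{tk,\dots,tk+k-1\}\times\{j,j+1\}.$$
Call the site *good* if all $2k$ of the $U$-values in its rectangle are at most $1-2\varepsilon$ and, in at least one column, the lower value is smaller than the upper one. Otherwise call it *bad*. Each site is bad with probability at most $\delta$. Distinct sites whose second coordinates have the same parity have disjoint rectangles, so their states are independent.

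If $(t,j)$ is good and $j<t$, its rectangle lies in $C$. Accessible paths then lead from $(tk,j)$ to both $((t+1)k,j)$ and $((t+1)k,j+1)$. If $(0,0)$ is good, the path along the axis from $(0,0)$ to $(k,0)$ is accessible. It therefore suffices to find $h:\mathbb Z_+\to\mathbb Z_+$ such that
$$h(0)=h(1)=0,\qquad h(t+1)-h(t)\in\{0,1\},\qquad (t,h(t))\text{ is good}, \tag{5}$$
for all $t\ge0$.

**Finding $h$.** Allow the following moves between sites of $\mathbb Z_+^2$:

- *right*, $(t,j)\to(t+1,j)$, always;
- *diagonal*, $(t,j)\to(t-1,j-1)$, whenever $t,j\ge1$;
- *up*, $(t,j)\to(t,j+1)$, only if $(t,j)$ is bad.

Let $R$ be the set of sites reachable from $(0,0)$. If $(1,1)\in R$, then some self-avoiding sequence of allowed moves leads there. A sequence from $(0,0)$ to $(1,1)$ with $s$ up moves has $s-1$ diagonal moves and $s$ right moves, so there are at most $27^s$ candidates. In a self-avoiding sequence the up moves start at distinct sites, and at least $s/2$ of these have second coordinates of the same parity. Hence
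$$\mathbb P\bigl((1,1)\in R\bigr)\le\sum_{s\ge1}27^s\delta^{s/2}\le\sum_{s\ge1}3^{-s}=\tfrac12 .$$

Suppose that $(1,1)\notin R$. Then $R$ contains no $(t,j)$ with $j\ge\max(t,1)$, because right moves followed by diagonal moves lead from such a site to $(1,1)$. Also, $R$ contains every $(t,0)$. So
$$h(t)=\max\{j:(t,j)\in R\}$$
is well defined, and $h(0)=h(1)=0$. Right moves give $h(t+1)\ge h(t)$, and diagonal moves give $h(t)\ge h(t+1)-1$. Finally, $(t,h(t))$ is good, since otherwise an up move would contradict maximality. Thus (5) holds. ∎
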